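\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\begin{center}
{\large\sc Elliptic and Cyclotomic Units on the\\ Abelian Covers of a Curve}

\medskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
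\end{center}

\setcounter{section}{1}

Let $C$ be a smooth projective curve of genus $g$ over $\C$, $S$ a set of
$s\ge1$ points on it, and $U=C\setminus S$. Let $U_n\to U$ be the covering
with group $H_1(U,\Z/n)$, and $C_n$ its smooth completion. The points of
$C_n\setminus U_n$ are its cusps. A unit on $U_n$ is determined up to a
constant by its divisor, so describing the units amounts to describing all
relations among the cusps in the Jacobian of $C_n$. Put
$$\E=\E(U)=\bigcup_n\bigl(\OO(U_n)^\times/\C^\times\bigr)\otimes\Q,
\qquad \E\otimes\C=\bigoplus_\chi\E_\chi,$$
where $\chi$ runs over the characters of finite order of $H_1(U,\Z)$.

There are two classical sources of units. By a \emph{pencil} we mean a
morphism $f:U\to G$, surjective on $H_1(\,\cdot\,,\Z)$, where $G$ is $\Gm$ or
an elliptic curve. Pencils which differ by an isomorphism of the target
curves are identified. Let $\X_f$ be the group of those $\chi$ which factor
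through $H_1(G,\Z)$, and let
$$t_f=\#\bigl(G\setminus f(U)\bigr)$$
be the number of points omitted by $f$. On a finite \'etale cover of $G$,
every divisor of degree zero supported in a single fiber has a principal
multiple. If the fiber lies over an omitted point, the resulting function
pulls back to a unit on some $U_n$. We call such a unit \emph{cyclotomic} or
\emph{elliptic}, according to the type of $G$.

When $U=\mathbb P^1\setminus\{0,1,\infty\}$ the $C_n$ are the Fermat curves,
and their units were determined by Rohrlich \cite{Roh77}. We prove that on
an arbitrary curve these two constructions account for all but finitely many
independent units.

\begin{thm}\label{main}
The cyclotomic and elliptic units span a subspace of finite codimension in
$\E$. More precisely, only finitely many pencils have $t_f>0$, and
$$\dim\E_\chi=\sum_{f:\ \chi\in\X_f}t_f$$
for all but finitely many $\chi$.
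\end{thm}

Write $t_{\rm ell}$ and $t_{\rm cyc}$ for the sums of $t_f$ over the pencils
with elliptic and multiplicative target.

\begin{cor}\label{rankcor}
(a) There is a periodic function $\pi(n)$ such that
$$\rk\,\OO(U_n)^\times/\C^\times=t_{\rm ell}\,n^2+t_{\rm cyc}\,n+\pi(n).$$

(b) This rank is bounded if and only if $U$ has no nonconstant morphism to
the thrice-punctured sphere or to a once-punctured elliptic curve.
\end{cor}

The case $S=\{P\}$, $g\ge2$ concerns the unramified abelian covers of $C$.
There the theorem says that the $n^{2g}$ points above $P$ satisfy only a
bounded number of independent relations in $\Jac(C_n)$, unless $C$ has a map
to an elliptic curve which is totally ramified at $P$.

Earlier work on cusps has mostly asked whether all their differences are
torsion, as they are on congruence modular curves by the theorem of Manin and
Drinfeld. Analytic criteria for this were given in \cite{Sch}, \cite{MuR} and
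\cite{BM}. For Fermat curves and their quotients, points of infinite order
were constructed in \cite{GR}, and the cuspidal torsion packet was determined
in \cite{CTT}. Theorem~\ref{main} deals with relations of unbounded length on
curves of unbounded genus, and to our knowledge the growth of the rank had not
been determined for any base curve of genus at least two. The parallel question
for Mordell--Weil groups, raised in \cite{Sil}, is the subject of the recent
preprint \cite{MW}, whose results we do not use.

Section 2 reduces Theorem~\ref{main} to two propositions. In Section 3 we turn
a unit into a sequence of differentials in characteristic $p$, and in Sections
4 and 5 we show that such sequences seldom exist. Section 6 contains the proof
of Corollary~\ref{rankcor} and some consequences for Jacobians.

\section{Set-up and Strategy}

We identify $\Z^S$ with the group of divisors supported on $S$. For
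$\beta\in\R^S$ we write $\deg\beta$ for the sum of the coordinates and
$|\beta|$ for the maximum norm, and we take $\fl\beta$ coordinatewise.

A character $\chi$ of order $n$ defines a cyclic cover $X\to C$. The direct
image of $\OO_X$ is the sum of the eigensheaves $L_{\chi^m}$, which are line
bundles on $C$. At $P\in S$, with local parameter $z$, the bundle $L_\chi$ is
generated by $z^{\alpha_P}$ times a unit, where
$\alpha_P\in[0,1)\cap\frac1n\Z$. Hence
\begin{equation}\label{eig}
L_{\chi^m}=L_\chi^m(\fl{m\alpha}),\qquad \deg L_\chi=-\deg\alpha .
\end{equation}
We call $\chi$ unramified if $\alpha=0$. In that case it is determined by the
torsion bundle $L_\chi$.

A pencil $f:U\to\Gm$ is the same as a nonconstant unit which is not a proper
power. The group $\X_f$ then consists of the Kummer characters of the
functions $f^\gamma$, $\gamma\in\Q$, and for these
\begin{equation}\label{kum}
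\alpha\equiv\gamma\dv f\pmod{\Z^S},\qquad
L_\chi=f^\gamma\,\OO(\fl{\gamma\dv f}).
\end{equation}

\begin{lem}\label{pencils}
(a) If $f\ne f'$ are pencils, then $\X_f\cap\X_{f'}$ is finite.

(b) Let $G$ be $\Gm$ or an elliptic curve, $V\subset G$ a nonempty affine open
set, and $G_\chi\to G$ the cover defined by a character $\chi\neq1$ of
$H_1(G,\Z)$ of finite order. Taking divisors identifies $\E_\chi(V)$ with the
$\chi$-part of the space of complex divisors on $G_\chi$ over $G\setminus V$.
This space has one dimension for each point of $G\setminus V$.
\end{lem}

\begin{proof}
(a) If the intersection is infinite, the subspaces $f^*H^1(G,\Q)$ and
$f'^*H^1(G',\Q)$ of $H^1(U,\Q)$ meet nontrivially. They are simple mixed Hodge
structures, so they coincide. Thus $f$ and $f'$ pull back suitable invariant
differentials to the same form, and each of them is the integral of this form
modulo its periods.

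(b) The divisors of degree zero in one fiber span its $\chi$-part, and they
have principal multiples. This gives surjectivity. The functions without zeros
or poles on $G_\chi$ are fixed by the covering group up to constants, which
gives injectivity.
\end{proof}

Two situations will be treated side by side. In the \emph{absolute case} we
are given only $U$, and we call $\chi\ne1$ \emph{active} if $\E_\chi\ne0$. In
the \emph{relative case} we are also given a pencil $f$ such that
$U\to V=f(U)$ is finite \'etale. We then call $\chi\neq1$ active if
$\chi\in\X_f$ and the norm map $\E_\chi(U)\to\E_\chi(V)$ has a nonzero kernel.

\begin{lem}\label{conj}
If $\chi$ is active of order $n$, then so is $\chi^a$ for every $a$ prime to
$n$.
\end{lem}

\begin{proof}
The units on the cover defined by $\chi$, taken modulo constants, form a
representation of the covering group over $\Z$. So does the kernel of the
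norm. Galois conjugate characters occur in such a representation with the same
multiplicity.
\end{proof}

The rest of the paper proves the following two statements.

\begin{prop}\label{abs}
In the absolute case there is a finite set $\mathcal F$ of pencils such that
all but finitely many active characters lie in
$\bigcup_{f\in\mathcal F}\X_f$.
\end{prop}

\begin{prop}\label{rel}
In the relative case only finitely many characters are active.
\end{prop}

\subsection*{Examples: genus $0$ and genus $2$}

For $U=\mathbb P^1\setminus\{0,1,\infty\}$, each of the pencils $x$, $1-x$ and
$x/(x-1)$ omits the value $1$. They account for the main term in the rank
$3n-1$ of the unit group of the Fermat curve.

Now let $g=2$ and $S=\{P\}$. There are no pencils with target $\Gm$. An
elliptic pencil omits a point exactly when it is totally ramified at $P$. In
that case it pulls back the invariant differential to a holomorphic form
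vanishing at $P$. Such a form is unique up to a scalar, so $t_{\rm ell}\le1$.
For $y^2=x^6+1$ and $P=(0,1)$, the pencil $(x,y)\mapsto(x^2,y)$ shows that
$t_{\rm ell}=1$. Hence the $n^4$ cusps satisfy $n^2+O(1)$ independent
relations. If instead $\Jac(C)$ is simple, they satisfy $O(1)$.

\subsection*{Proof of Theorem~\ref{main}}

If $t_f>0$, then $\E_\chi\ne0$ for every nontrivial $\chi\in\X_f$. By
Proposition~\ref{abs} and Lemma~\ref{pencils}(a), this forces
$f\in\mathcal F$. By the same two results, it remains to show for each
$f\in\mathcal F$ that, for almost all $\chi\in\X_f$, the space $\E_\chi$ has
dimension $t_f$ and comes from the fibers over the omitted points.

Choose an affine open $V\subset G$ whose full preimage $U'$ in $C$ lies in $U$
and is \'etale over $V$. Apply Proposition~\ref{rel} to $U'\to V$. Since the
norm of a pull-back is multiplication by $\deg f$, we get
$$\E_\chi(U)\subset\E_\chi(U')=f^*\E_\chi(V)$$
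for almost all $\chi\in\X_f$. The pull-back of an element of $\E_\chi(V)$ has
no divisor over $U$ exactly when its own divisor lies over $G\setminus f(U)$.
Lemma~\ref{pencils}(b) completes the proof. \qed

\medskip\noindent{\bf Remarks.}
By Lemma~\ref{conj}, a character is inactive as soon as one well-chosen
conjugate is. This way of using Galois conjugacy appears in Rohrlich's work on
Hecke $L$-functions \cite{Roh80}, and in that of Shioda \cite{Shi} and
Fastenberg \cite{Fa} on elliptic surfaces. Our test for a conjugate uses
liftings of Frobenius in the manner of Deligne and Illusie \cite{DI}. Liftings
modulo $p^2$ were applied to torsion points by Raynaud \cite{Ra} and Buium
\cite{Bu}, and Costa and Sert\"oz \cite{CS} bound Picard numbers by iterating
Frobenius inside the Hodge filtration. What we add is a description of how the
test varies with the character. When $L_\chi$ moves in the Jacobian, the test
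fails because Frobenius multiplies degrees by $p$, while $L\mapsto L^p$
multiplies them by $p^2$. When $\alpha$ moves, it fails because $\fl{p^j\alpha}$
jumps.

\section{The Frobenius Relation}

In this section we attach to an active character a sequence of differentials
in characteristic $p$. From now on the constants $c_i$, the implied constants,
and the meaning of ``large'' depend only on $(C,S)$, and on $f$ in the
relative case.

Choose a subring $A\subset\C$, smooth and of finite type over $\Z$, over which
$C$ has a smooth projective model with $S$ a disjoint union of sections. In
the relative case we also spread out $f$, and invert $(\deg f)!$. Sections 4
and 5 name finitely many further objects and open conditions, and we enlarge
$A$ to accommodate them.

Let $\chi$ be active, of large order $n$. Let $p$ be the least prime which
exceeds a large constant and does not divide $n$. Then
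\begin{equation}\label{psmall}
p\ll\log n .
\end{equation}
Put $k=\overline{\mathbb F}_p$, $W=W(k)$ and $K=W[1/p]$, with Frobenius
$\sigma$. Take a $k$-point of $\operatorname{Spec}A$, and lift \'etale
coordinates at that point to algebraically independent elements of $W$. This
embeds $A$ in $W$, and we extend the embedding to an isomorphism
$\C\cong\overline K$.

Since $p\nmid n$, the bundles $L_{\chi^m}$ extend over $W$. They give a smooth
model of $X$, tamely ramified along $S$, whose cusps are $W$-sections.
Reduction is injective on torsion line bundles of order prime to $p$.
Therefore
\begin{equation}\label{nosec}
H^0(C_k,L_{\chi^m})=0\qquad\text{if }\chi^m\ne1 .
\end{equation}

Write $\Omega=\Omega^1(\log S)$. Fix $P_0\in S$, and cover $C_k$ by affine open
sets $V_1,V_2$ with $P_0\notin V_2$. On the formal completion of the model
along $V_i$, choose a $\sigma$-linear lifting $\phi_i$ of Frobenius with
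$\phi_i^*S=pS$. Such liftings exist locally, and there is no obstruction to
gluing them on an affine set. They extend uniquely to covers which are tamely
ramified along $S$. In the relative case we make these choices on the base
curve and pull them back.

Let $z$ be a local coordinate for which $dz/z$ generates $\Omega$, and set
$\lambda=\log(\phi_1z/\phi_2z)\in p\OO$. Reduction modulo $p$ gives $p$-linear
maps (cf.\ \cite{DI})
$$\xi_i=p^{-1}\phi_i^*:\Omega\to\Omega\ \text{ on }V_i,\qquad
\theta:\Omega\to\OO\ \text{ on }V_1\cap V_2,$$
where $\theta(dz/z)=\lambda/p$. They do not depend on $z$, and
$\xi_1-\xi_2=d\circ\theta$.

Let $L$ be a line bundle on $C_k$, and $L'=L^p(D)$ with $D\ge0$ supported on
$S$. For a rational section $\ell$ of $L$ put
$$\xi_i(\ell\omega)=\ell^p\xi_i(\omega),\qquad
\theta(\ell\omega)=\ell^p\theta(\omega),\qquad
\nabla(\ell^ph)=\ell^p\,dh.$$
These rules do not depend on $\ell$, and $\nabla$ maps $L'$ to
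$\Omega\otimes L'$. We call $\eta'\in H^0(\Omega\otimes L')$ a
\emph{successor} of $\eta\in H^0(\Omega\otimes L)$ if there are
$h_i\in\Gamma(V_i,L')$ with
\begin{equation}\label{succ}
h_1-h_2=\theta(\eta),\qquad \eta'=\xi_i(\eta)-\nabla h_i\ \text{ on }V_i .
\end{equation}
If $H^0(L')=0$, then the $h_i$ and $\eta'$ are unique when they exist. The
Cartier operator sends $\xi_i(\omega)$ to $\omega$ and kills exact forms, so
\begin{equation}\label{inj}
\text{a successor of a nonzero section is nonzero.}
\end{equation}

Suppose that $\Lambda$ is a line bundle on $C_k$, that $\beta\in\R^S$, and
that $\deg\Lambda+\deg\beta=0$. The \emph{tower} $(\Lambda,\beta)$ is the
sequence
$$L_j=\Lambda^{p^j}(\fl{p^j\beta}),\qquad j\ge0 .$$
Each $L_{j+1}$ has the form $L_j^p(D)$ with $D\ge0$. For $m\in\Z^S$, the towers
$(\Lambda,\beta+m)$ and $(\Lambda(m),\beta)$ agree. Since $-s<\deg L_j\le0$,
we have $H^1(\Omega\otimes L_j)=0$ and
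\begin{equation}\label{rdef}
\dim H^0(\Omega\otimes L_j)<r:=g+s .
\end{equation}

A \emph{chain} of length $j$ is a sequence $\eta_0,\dots,\eta_j$, with
$\eta_i\in H^0(\Omega\otimes L_i)$, in which each term is a successor of the
one before. The initial terms of such chains form a $k$-vector space. In the
relative case $\Lambda$ will always be pulled back from the base, so that
rational sections have a trace. There we also require all the $\eta$'s and
$h$'s to have trace zero.

\begin{prop}\label{chain}
For every $a$ prime to $n$, the tower $(L_\chi^a,a\alpha)$ carries a nonzero
chain of infinite length.
\end{prop}

\begin{proof}
By (\ref{eig}), the terms of this tower are the $L_{\psi^{p^j}}$, where
$\psi=\chi^a$. Let $u_\nu$ be a basis for the units modulo constants on the
cover. As the cusps are $W$-sections, we may take the $u_\nu$ over $K$ and
scale them to be units on the integral model minus its cusps. The forms
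$du_\nu/u_\nu$ are linearly independent over $K$, as their residues show. By
Lemma~\ref{conj} there is a $\psi$-eigenform
$$\omega=\sum_\nu b_\nu\,du_\nu/u_\nu,\qquad b_\nu\in K,$$
which is integral and nonzero modulo $p$. Put
$$\omega'=\sum_\nu b_\nu^\sigma\,\frac{du_\nu}{u_\nu},\qquad
h_i=\frac1p\sum_\nu b_\nu^\sigma\log\frac{\phi_iu_\nu}{u_\nu^p}.$$
Then $\omega'$ is a $\psi^p$-eigenform. The $h_i$ are regular functions after
inverting $p$, also at the cusps, and
$\omega'=p^{-1}\phi_i^*\omega-dh_i$. Writing $\omega=w\,dz/z$, Taylor's
formula gives
$$h_1-h_2=\frac1p\sum_{m\ge1}\phi_2\bigl((z\partial_z)^{m-1}w\bigr)
\frac{\lambda^m}{m!}.$$
This is integral, and since $p$ is odd it reduces to $\theta(\omega)$.

The $\phi_i$ commute with the covering group. So we may replace the $h_i$ by
their $\psi^p$-components without disturbing these identities. We claim that
they are then integral. Otherwise, multiply both by the least power of $p$
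which makes them integral. Their reductions glue to a nonzero section of
$L_{\psi^p}$, contrary to (\ref{nosec}). Hence $\omega'$ is integral too, and
its reduction is a successor of that of $\omega$. We now repeat the
construction with $\omega'$.

In the relative case, choose $\sum b_\nu\otimes u_\nu$ in the kernel of the
norm. Then $\sum b_\nu^\sigma\otimes u_\nu$ lies there as well, so
$\Tr\omega=\Tr\omega'=0$. The $\phi_i$ commute with the norm, so $\Tr h_i$ is
constant. It vanishes once we pass to the $\psi^p$-component.
\end{proof}

We will use conjugates lying in an arithmetic progression. If $(a,n)=1$, then
inclusion-exclusion shows that
\begin{equation}\label{sieve}
\#\{x\in I:(a+xb,n)=1\}\ge\frac{\varphi(n)}n\,\#I-\tau(n)
\end{equation}
for any set $I$ of consecutive integers. Here $\tau(n)$ is the number of
divisors of $n$. Both $n/\varphi(n)$ and $\tau(n)$ are $n^{o(1)}$.

Consider the absolute case. By Dirichlet's theorem there is
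$1\le b\le\sqrt n$ with
$$b\alpha=m_0+\varepsilon,\qquad m_0\in\Z^S,\qquad
|\varepsilon|\le2n^{-1/(2s)}.$$
The integer $\deg\varepsilon$ is small, hence zero. So $M=L_\chi^b(m_0)$ has
degree zero, and the tower attached to $\chi^{a+xb}$ is
\begin{equation}\label{prog}
(L_\chi^aM^x,\ a\alpha+x\varepsilon).
\end{equation}
Put $N=\fl{n^{1/(4s)}}$. There are two possibilities.

\medskip
{\bf Case I.} The order of $M$ on $C_k$ exceeds $N$.

{\bf Case II.} The order of $M$ on $C_k$ is at most $N$.

\medskip\noindent
Proposition~\ref{abs} follows from Propositions~\ref{caseI} and~\ref{caseII}
below, which treat these cases. Proposition~\ref{rel} is proved in Section 4
for elliptic targets, and in Section 5 for $\Gm$.

\section{The Degree Bound on the Jacobian}

In this section $g\ge1$, and we vary the bundle in a tower while keeping
$\beta$ fixed.

\begin{prop}\label{caseI}
There is a finite set of elliptic pencils such that, in Case I and for large
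$n$, the character $\chi$ lies in $\X_f$ for one of them.
\end{prop}

Fix a very ample line bundle $\Theta$ on $J=\Pic^0C$. Use $P_0$ to identify
each $\Pic^eC$ with $J$. Let $\mathcal P$ be the Poincar\'e bundle on
$C\times\Pic^eC$, trivialized along $P_0$, and let $\mathrm{pr}$ be the second
projection. For $-s<e\le0$, the sheaves
$$\V=\mathrm{pr}_*(\Omega\otimes\mathcal P),\qquad
\HH=R^1\mathrm{pr}_*\mathcal P(-P_0)$$
are vector bundles which commute with base change. Restriction to $P_0$ gives
a connecting map $\partial:\OO\to\HH$. It vanishes only at the trivial bundle.

\begin{lem}\label{slopes}
There is a constant $c_1$, independent of $p$, which bounds the length of the
zero scheme of $\partial$ and has the following property. Let $\nu$ be a
morphism from a smooth complete curve over $k$ to $\Pic^eC_k$, and let
$\Delta=\deg\nu^*\Theta$. Then

(a) every quotient bundle of $\nu^*\V$ has degree at least $-c_1\Delta$, and
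every subsheaf of $\nu^*\HH$ has degree at most $c_1\Delta$;

(b) every nonzero subbundle $\WW\subset\nu^*\V$ has degree at most
$-\Delta/c_1$.
\end{lem}

\begin{proof}
The bundle of lines in $\V$ is the symmetric power
$\operatorname{Sym}^{2g-2+s+e}C$. Its $\OO(1)$ is the class $x$ of the
divisors containing $P_0$, and this class is ample (cf.\ \cite{FL}). Over $\C$,
choose $m$ so that $mx-\Theta$ is ample, and so that $\V\otimes\Theta^m$ and
$\HH^\vee\otimes\Theta^m$ are globally generated. After enlarging $A$, these
properties and the length of the zero scheme are the same over $k$.

Part (a) follows from global generation. For (b), let $t=\rk\WW$. The class
$mx-\Theta$ is nef on the bundle of lines in $\WW$. Hence its top
self-intersection $-m^t\deg\WW-tm^{t-1}\Delta$ is nonnegative.
\end{proof}

Fix a tower $(\Lambda,\beta)$, with terms $L_j$. For $y\in J(k)$, the tower
$(\Lambda\otimes y,\beta)$ has terms
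$$\nu_j(y)=L_j\otimes y^{p^j}.$$
Numerically, $\nu_j^*\Theta\equiv p^{2j}\Theta$. Let $\mathcal L_j$, $\V_j$ and
$\HH_j$ be the pull-backs of $\mathcal P$, $\V$ and $\HH$ by $\nu_j$. The maps
$\xi_i$, $\theta$ and $\nabla$ make sense in this family. For $j\ge1$ put
$$\mathcal D_j=R^1\mathrm{pr}_*\bigl[\mathcal L_j(-P_0)
\xrightarrow{\ \nabla\ }\Omega\otimes\mathcal L_j\bigr].$$
There is an exact sequence $0\to\V_j\to\mathcal D_j\to\HH_j\to0$. With $F$
denoting absolute Frobenius, define
$$\Psi_j:F^*\V_{j-1}\oplus\OO\longrightarrow\mathcal D_j$$
by sending $(\eta,c)$ to the class of the \v Cech cocycle
$$\bigl(\xi_1(\eta)-\nabla\tilde c,\ \ \xi_2(\eta),\ \
\theta(\eta)-\tilde c\bigr).$$
Here $\tilde c$ is any section of $\mathcal L_j$ over $V_1$ with value $c$ at
$P_0$. Thus $\Psi_j(\eta,c)=\eta'$ means that (\ref{succ}) holds with
$h_1(P_0)=c$. The induced map $\OO\to\HH_j$ is $\nu_j^*\partial$, up to sign.

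In the relative case, with $f:C\to G$ elliptic, we use the tower $(\OO,0)$ and
let $y$ range only over $J_f=f^*\Pic^0G$. The map $f^*$ is a closed immersion,
because $f$ is surjective on $H_1$. The trace commutes with $\xi_i$, $\theta$
and $\nabla$. Suppose that $\Tr\eta=0$ in (\ref{succ}). Then the $\Tr h_i$ glue
to a global section, which must vanish if $L'$ is nontrivial. So in that case
the $h_i$ and $\eta'$ automatically have trace zero.

Let $Z$ be the set of $y$ such that $(\Lambda\otimes y,\beta)$ carries a
nonzero chain of length $r$, together with the finitely many $y$ for which
$\nu_r(y)$ is trivial.

\begin{lem}\label{degree}
The set $Z$ is closed, and the sum of the degrees of its irreducible
components is at most $B=p^{c_2}$.
\end{lem}

\begin{proof}
For $1\le j\le r$, pull back the equation $\Psi_j(\eta_{j-1},c_j')=\eta_j$ by
$F^{r-j}$. Together these equations describe the fiberwise kernel of a map of
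vector bundles
$$\mathcal A=\OO^r\oplus\bigoplus_{j=0}^r(F^{r-j})^*\V_j\longrightarrow
\mathcal B=\bigoplus_{j=1}^r(F^{r-j})^*\mathcal D_j .$$
In the relative case we restrict to $J_f$ and add the component
$f^*\Tr:\V_0\to\V_0$. A nonzero solution with $\eta_0=0$ exists exactly when
some $\nu_j(y)$ with $1\le j\le r$ is trivial, that is, when $\nu_r(y)$ is. So
$Z$ is the locus where this map is not injective.

Over $A$, choose the first $g$ terms of left resolutions of $\V$, $\V^\vee$
and $\HH^\vee$ by sums of negative powers of $\Theta$. They remain exact under
every pull-back. The pull-backs used above multiply the numerical class of
$\Theta$ by at most $p^{2r}$, and ample line bundles on $J$ have no higher
cohomology. Hence the pulled-back bundles have no higher cohomology after
twisting by $\Theta^m$, for all $m\gg p^{2r}$. The same then holds for their
extensions. By Castelnuovo--Mumford regularity, $\mathcal A\otimes\Theta^m$ and
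$\mathcal B^\vee\otimes\Theta^m$ are globally generated for some
$m\ll p^{2r}$.

The rank of our map at a point is therefore the rank of a matrix of sections
of $\Theta^{2m}$. The set $Z$ is cut out by the minors of size
$\rk\mathcal A$, and this size is bounded. The lemma follows from B\'ezout's
inequality.
\end{proof}

\begin{lem}\label{curve}
Let $Y$ be the normalization of an irreducible curve of degree $\Delta$ in
$Z$. Then, for some $1\le j\le r$, the zero scheme of $\nu_j^*\partial$ on $Y$
has length at least $p^{2j}\Delta/(2c_1)$. In the relative case $Z$ contains
no curve.
\end{lem}

\begin{proof}
We work on $Y$. Let $\WW_0$ be $\V_0$, or its summand of trace zero in the
relative case. Given $\WW_{j-1}$, let $\mathcal K_j$ and $\mathcal Q_j$ be the
kernel and image of the map
$$F^*\WW_{j-1}\oplus\OO\longrightarrow\HH_j$$
induced by $\Psi_j$. Then $\Psi_j$ maps $\mathcal K_j$ into $\V_j$. It does so
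injectively, by (\ref{inj}) and because $\nu_j^*\partial$ is generically
nonzero. Let $\WW_j\subset\V_j$ be the saturation of the image.

For all but finitely many $y$, the fiber of $\WW_j$ at $y$ is the space of last
terms of chains of length $j$. So $\WW_j\neq0$ for $j\le r$. We have
\begin{equation}\label{rec}
\deg\WW_j\ge\deg\mathcal K_j=p\deg\WW_{j-1}-\deg\mathcal Q_j .
\end{equation}
By Lemma~\ref{slopes}(a) and induction,
$\deg\WW_j\ge-2c_1p^{2j}\Delta$.

Next, $\rk\WW_j=\rk\WW_{j-1}+1-\rk\mathcal Q_j$, where $\rk\mathcal Q_j\ge1$.
Since $\rk\WW_0<r$, some $\mathcal Q_j$ with $j\le r$ has rank one. For this
$j$, Lemma~\ref{slopes}(b) and (\ref{rec}) give
\begin{equation}\label{pole}
\deg\mathcal Q_j\ge\frac{p^{2j}\Delta}{c_1}-2c_1p^{2j-1}\Delta
\ge\frac{p^{2j}\Delta}{2c_1},
\end{equation}
since we may assume $p\ge4c_1^2$. The line bundle $\mathcal Q_j$ has the
nonzero section $\nu_j^*\partial$, and this proves the first assertion.

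In the relative case, (\ref{pole}) shows that this section of $\mathcal Q_j$
vanishes at some point $y$. The fiber of $\mathcal K_j$ at $y$ then contains
$(0,1)$. Extend $(0,1)$ to a local section of $\mathcal K_j$. This gives a
family of solutions $h_1,h_2$ of (\ref{succ}). They have trace zero
generically, and therefore also at $y$. But at $y$ they glue to a nonzero
section of $\nu_j(y)$. So this bundle is the pull-back of the trivial bundle on
$G$, and the section is a nonzero constant. Its trace is nonzero because
$p>\deg f$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rel} for elliptic $G$]
By Proposition~\ref{chain}, the $\varphi(n)$ distinct points $L_\chi^a$,
$(a,n)=1$, lie in $Z$. By Lemmas~\ref{degree} and~\ref{curve}, $Z$ has at most
$p^{c_2}$ points. Together with (\ref{psmall}), this bounds $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{caseI}]
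We have $p^rN|\varepsilon|<1$. So each coordinate of
$\fl{p^r(\alpha+x\varepsilon)}$ changes at most once for $1\le x\le N$, and
this vector is constant on a run of at least $N/(s+1)$ consecutive integers.
Let $\beta=\alpha+x_0\varepsilon$ for some $x_0$ in the run, and form $Z$ for
the tower $(L_\chi,\beta)$. For $x$ in the run, the tower (\ref{prog}) with
$a=1$ agrees up to level $r$ with $(L_\chi M^x,\beta)$. By
Proposition~\ref{chain} and (\ref{sieve}), $Z$ contains $M^x$ for at least
$N^{3/4}$ values of $x$ in the run with $(1+xb,n)=1$. These points are
distinct.

By Lemma~\ref{curve}, every curve in $Z$ meets a fixed finite set. So
$\dim Z\le1$. Since $B=n^{o(1)}$, some irreducible curve $Y\subset Z$ of degree
at most $B$ contains $T\ge N^{3/4}/B$ of our points. Let $\Gamma$ be its
stabilizer under translation. Two distinct translates of $Y$ share at most
$B^2$ points. Counting pairs of our points by the difference of their
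exponents, we find
$$T^2\le2T\,\#\Gamma+(2N+1)B^2 .$$
Hence $\#\Gamma>B^2$. If $\Gamma$ were finite, we could choose $y_1,y_2\in Y$
with $y_1-y_2\notin\Gamma$. Then $\Gamma\subset(Y-y_1)\cap(Y-y_2)$ would have
at most $B^2$ elements. So $\Gamma$ is infinite, and $Y$ is a coset of an
elliptic curve $E\subset J_k$.

By Lemma~\ref{curve}, some $\nu_j(Y)$ contains the trivial bundle. It also
contains $L_{\chi^{a}}$ for some $a=(1+xb)p^j$ prime to $n$. This bundle
therefore has degree zero, so $\chi$ is unramified. Moreover $\nu_j(Y)=E$, and
so $L_\chi\in E$. The map $\nu_j:Y\to E$ has degree $p^{2j}$, so the zero scheme
in Lemma~\ref{curve} has length at most $c_1p^{2j}$. It follows that
$\deg E\le2c_1^2$.

Elliptic subgroups of $J$ of degree at most $2c_1^2$ are parametrized by a
scheme of finite type over $A$, and there are finitely many over $\C$. After
enlarging $A$, every such subgroup over $k$ is the reduction of one of these.
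Each of them equals $f^*\Pic^0G$ for an elliptic pencil $f$. Since $L_\chi$
has order prime to $p$, it lies in this subgroup already over $\C$. Thus
$\chi\in\X_f$.
\end{proof}

\section{Wall-Crossing at the Cusps}

We now keep the bundle in a tower fixed and move $\beta$ along a line.

\begin{prop}\label{caseII}
There is a finite set of pencils $f:U\to\Gm$ such that, in Case II and for
large $n$, the character $\chi$ lies in $\X_f$ for one of them.
\end{prop}

Let $v\in\R^S$ satisfy $|v|=1$ and $\deg v=0$. Consider the towers
$(\Lambda,\beta+yv)$ for $y\in\R$, and put
$$\beta_j(y)=p^j(\beta+yv).$$
Call an open interval \emph{$j$-constant} if $\fl{\beta_j(y)}$ is constant on
it. On such an interval $L_0,\dots,L_j$ do not depend on $y$, and they have
negative degree. In particular successors are unique.

Fix a small constant $0<\delta<1/(2s^2)$, to be specified below. Put
$$\delta'=\frac{\delta}{2s+2},\qquad R=2g+s+1,\qquad R_1=(s+1)R.$$
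Call $y$ \emph{$j$-singular} if there is $m\in\Z^S$ with
$|\beta_j(y)-m|\le s\delta$ such that $\Lambda^{p^j}(m)$ has a nonzero
section. In the relative case this section must have trace zero. Such a bundle
has degree less than one in absolute value, so it is trivial.

\begin{lem}\label{drop}
Let $I$ be a $(j-1)$-constant interval of length $Rp^{-j}$ with no
$j$-singular point. Given a nonzero chain of length $j-1$ on $I$, there is a
$j$-constant subinterval of length $\delta'p^{-j}$ on which it does not extend
to length $j$.
\end{lem}

\begin{proof}
Cut $I$ into consecutive pieces of length $\frac12\delta p^{-j}$, discarding
any remainder. Each coordinate of $\fl{\beta_j}$ jumps at most once in a piece.
So the $t$-th piece contains a $j$-constant interval $I_t$ of length
$\delta'p^{-j}$. Choose $y_t\in I_t$ and put $m_t=\fl{\beta_j(y_t)}$.

Let $m=\max(m_t,m_{t+1})$, taken coordinatewise. Every coordinate of
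$m-\beta_j(y_t)$ is at most $\delta$. If $\Lambda^{p^j}(m)$ had a nonzero
section, these coordinates would have a nonnegative sum, and so
$|m-\beta_j(y_t)|\le s\delta$. As $y_t$ is not singular, this bundle has no
nonzero section (of trace zero, in the relative case).

Suppose the last term of the chain has a successor on every $I_t$, given by
sections $h_i^{(t)}$. The differences $h_i^{(t)}-h_i^{(t+1)}$ glue to a section
of the bundle just considered, so they vanish. All the successors are therefore
one and the same rational section $\eta'$. It is a global section of
$$\Omega\otimes\Lambda^{p^j}\bigl(\min_tm_t\bigr).$$
One coordinate of $\beta_j(y_t)$ varies by at least $R-1$. So this bundle has
degree at most $2g-2+s-(R-1)<0$. Hence $\eta'=0$, contrary to (\ref{inj}).
\end{proof}

For an integer $q\ge1$, consider the following condition.
\begin{quote}
$(*_q)$\quad For $j=q,2q,\dots,rq$, every subinterval of $[0,1]$ of length
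$\delta'p^{q-j}$ contains an interval of length $R_1p^{-j}$ with no
$j$-singular point.
\end{quote}

\begin{lem}\label{dead}
Suppose that $n$ is large, and that the set of $y$ whose tower carries a
nonzero infinite chain meets every interval of length $n^{-1/(8s)}$. Then
$(*_q)$ fails for every $q\le r+1$.
\end{lem}

\begin{proof}
Suppose $(*_q)$ holds. Start with a $0$-constant interval of length $\delta'$
in $[0,1]$. Assume we have reached a $(j-q)$-constant interval of length
$\delta'p^{q-j}$, and take the subinterval provided by $(*_q)$. Since $p>R_1$,
the vector $\fl{\beta_{j-1}}$ jumps at most $s$ times there. So that
subinterval contains a $(j-1)$-constant interval of length $Rp^{-j}$. By
Lemma~\ref{drop}, we can pass to a $j$-constant interval of length
$\delta'p^{-j}$ on which the space of initial terms of chains is zero or has
smaller dimension than before.

By (\ref{rdef}), this space is zero after at most $r$ steps. We obtain an
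interval of length at least $\delta'p^{-rq}$ with no nonzero infinite chain.
By (\ref{psmall}), its length exceeds $n^{-1/(8s)}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rel} for $G=\Gm$]
By (\ref{kum}), the conjugates of $\chi$ give the towers
$(\OO,\frac xn\dv f)$ with $(x,n)=1$. Take $\Lambda=\OO$, $\beta=0$ and
$v=\dv f/|\dv f|$. For large $n$, the hypothesis of Lemma~\ref{dead} holds by
Proposition~\ref{chain} and (\ref{sieve}).

Choose $\delta$ so small that a lattice point $m$ within $s\delta$ of the line
$\R v$ must lie on it. Then $\OO(m)$ is torsion of bounded order. If it is
trivial on $C_k$, it is trivial over $\C$. In that case $m=t\dv f$ with
$t\in\Z$, because $f$ is not a proper power. Its nonzero sections are the
multiples of $f^{-t}$, and their traces are nonzero. So there are no singular
points, and $(*_1)$ holds. This contradicts Lemma~\ref{dead}.
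\end{proof}

\begin{proof}[Proof of Proposition~\ref{caseII}]
Multiply $b$, $m_0$ and $\varepsilon$ by the order of $M$. Now $M$ is trivial
on $C_k$, while $0<b<n$ and $|\varepsilon|\le2n^{-1/(4s)}$. We have
$\varepsilon\ne0$, since otherwise $L_{\chi^b}=M$ would contradict
(\ref{nosec}). Put $v=\varepsilon/|\varepsilon|$. By Proposition~\ref{chain},
(\ref{sieve}) and (\ref{prog}), Lemma~\ref{dead} applies to the line
\begin{equation}\label{line}
(L_\chi^a,\ a\alpha+yv)
\end{equation}
for every $a$ prime to $n$.

Put $R_2=3R_1+1$. We enlarge $A$ so that a divisor $m\in\Z^S$ with $|m|\le R_2$
is principal on $C_k$ only if it is principal over $\C$. Our finite set will
consist of the pencils $f:U\to\Gm$ with $|\dv f|\le R_2$.

Write $\|\cdot\|$ for the distance to the nearest integer. Choose $\rho>0$ so
that, for every $l\ge2$, fewer than $\varphi(l)/r$ of the units $a$ modulo $l$
satisfy $\|a/l\|<\rho$. This is possible because reduced fractions become
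equidistributed as $l\to\infty$. Then take $\delta$ so small that
$2R_2s\delta<\rho/2$, and so that two integer vectors of norm at most $R_2$
within $2s\delta$ of a common line through the origin are proportional.

\smallskip
\emph{The direction of the line.} By Lemma~\ref{dead}, condition $(*_{r+1})$
fails for (\ref{line}) with $a=1$, say at level $j$. In the variable $p^jy$, we
can therefore find singular points $x_0<\dots<x_l$ whose gaps lie between $R_1$
and $3R_1$, with $x_l-x_0\ge\frac12\delta'p^{r+1}$. Let $\mu_0,\dots,\mu_l$ be
the corresponding lattice points. Each $\mu_{t+1}-\mu_t$ is principal on $C_k$,
and lies within $2s\delta$ of $(x_{t+1}-x_t)v$. It is thus nonzero and of norm
at most $R_2$. So all these differences are multiples of $\dv f$ for a single
pencil $f$ in our set.

Write $\dv f=e\,m^*$ with $m^*\in\Z^S$ primitive and $1\le e\le R_2<p$. For
$P,Q\in S$ consider the integral linear forms
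$$\Phi_{PQ}(w)=m^*_Pw_Q-m^*_Qw_P .$$
They vanish on $\mu_l-\mu_0$, which lies within $2s\delta$ of $(x_l-x_0)v$.
Hence
\begin{equation}\label{parallel}
\Phi_{PQ}(v)\ll p^{-r-1}.
\end{equation}

\emph{The position of the line.} Suppose that $\Phi(\alpha)\notin\Z$ for one
of these forms $\Phi$. By the choice of $\rho$, there is an $a$ prime to $n$
with $\|ap^j\Phi(\alpha)\|\ge\rho$ for $1\le j\le r$. By (\ref{parallel}), on
the line (\ref{line}) we then have
$$\|\Phi(\beta_j(y))\|\ge\rho-O(1/p)>2R_2s\delta
\qquad(0\le y\le1,\ 1\le j\le r).$$
No such $y$ is singular, so $(*_1)$ holds, contrary to Lemma~\ref{dead}.

Thus every $\Phi_{PQ}(\alpha)$ is an integer. As $m^*$ is primitive,
$\alpha\equiv\gamma m^*\pmod{\Z^S}$ for some $\gamma\in\frac1n\Z$. The numbers
$\Phi_{PQ}(\varepsilon)$ are small integers, hence zero. So $v$ is proportional
to $m^*$.

\smallskip
\emph{The unramified part.} Write $\chi=\chi_0\kappa$, where $\kappa$ is the
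Kummer character of $f^{\gamma/e}$. Then $\chi_0$ is unramified, and its order
is prime to $p$. By (\ref{kum}), the line (\ref{line}) with $a=1$ is
$(L_{\chi_0},\gamma m^*+yv)$. By Lemma~\ref{dead} it has a $j$-singular point
for some $j$.

The corresponding lattice point lies within $s\delta$ of $\R m^*$. All the
forms $\Phi_{PQ}$ therefore vanish on it, so it equals $tm^*$ with $t\in\Z$.
Thus $L_{\chi_0}^{p^j}(tm^*)$ is trivial on $C_k$. This bundle is torsion of
order prime to $p$, so it is trivial over $\C$. This says that $\chi_0^{p^j}$
is the Kummer character of $f^{-t/e}$. Hence $\chi_0$, and with it $\chi$, lies
in $\X_f$.
\end{proof}

\section{Applications to Jacobians}

The proof of Theorem~\ref{main} is now complete, and we turn to its
consequences.

\begin{proof}[Proof of Corollary~\ref{rankcor}]
The rank in question is $\sum_{\chi^n=1}\dim\E_\chi$. The group $\X_f$ has
$n^2$ or $n$ elements of order dividing $n$, according as the target of $f$ is
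elliptic or multiplicative. Each of the finitely many exceptional characters
adds a correction depending only on whether its order divides $n$. This proves
(a).

Every nonconstant map from $U$ to $\Gm$ or to an elliptic curve is a pencil
followed by a finite \'etale map. If it omits a point, then so does the pencil.
Hence $t_{\rm ell}=t_{\rm cyc}=0$ exactly when all such maps are surjective,
which gives (b).
\end{proof}

For unramified covers we obtain explicit independent points. Suppose $C$ and
$P\in C$ are defined over a number field $F_0$, and embed $C$ in its Jacobian
$J$ by means of $P$. With $S=\{P\}$ we have $C_n=[n]^{-1}(C)$. This curve is
defined over $F_0$, and its cusps are the points of $J[n]$.

\begin{cor}\label{fiber}
Let $g\ge2$, and let $t$ be the number of elliptic pencils on $C$ which are
totally ramified at $P$.

(a) The differences of the points of $J[n]\subset C_n$ generate a subgroup of
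$\Jac(C_n)$ of rank $n^{2g}-tn^2+O(1)$.

(b) Suppose $t=0$, as is the case when $J$ is geometrically simple. Then for
every number field $F_1\supset F_0$,
$$\rk\Jac(C_n)(F_1)\ \ge\
\#\bigl(J[n]/\operatorname{Gal}(\overline\Q/F_1)\bigr)-O(1),$$
where the implied constant depends only on $C$ and $P$.
\end{cor}

\begin{proof}
Map the rational divisors of degree zero supported on $J[n]$ to
$\Jac(C_n)(\overline\Q)\otimes\Q$. The kernel consists of the divisors of
units, tensored with $\Q$. Here $t_{\rm cyc}=0$ and $t_{\rm ell}=t$, so (a)
follows from Corollary~\ref{rankcor}. The map is Galois equivariant, and (b)
follows by taking invariants.
\end{proof}

Finally, we can say for which of these towers the conclusion of the
Manin--Drinfeld theorem persists.

\begin{cor}\label{md}
Suppose that, for infinitely many $n$, all differences of cusps are torsion in
$\Jac(C_n)$. Then $U$ is one of the following: the sphere minus at most three
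points, an elliptic curve minus one point, or an elliptic curve minus two
points whose difference is torsion. In these cases the property holds for
every $n$.
\end{cor}

\begin{proof}
The number of cusps is $n^{2g}$ if $s=1$, and $sn^{2g+s-2}$ if $s\ge2$. The
property says that the rank of the units is one less than this number. By
Corollary~\ref{rankcor} that rank is $O(n^2)$, and it is $O(n)$ when $g=0$. So
either $g=0$ and $s\le3$, or $g=1$ and $s\le2$. Pushing forward to $C$ shows
that the differences of points of $S$ are torsion.

For the converse, $C_n$ is rational when $g=0$ and $s\le2$, and the case $g=0$,
$s=3$ is in \cite{Roh77}. When $g=1$, the curve $C_n$ maps to the cover
$[n]:C\to C$, and this map is totally ramified at every cusp. The images of
the cusps differ by torsion points, so the cusps do as well.
\end{proof}

The exceptional set in Theorem~\ref{main} depends on $(C,S)$ through the ring
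$A$. Our argument does not decide whether its size can be bounded in terms of
$g$ and $s$ alone.

\end{document}
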